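\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\va}{\boldsymbol{a}}
\newcommand{\vb}{\boldsymbol{b}}
\newcommand{\ve}{\boldsymbol{e}}
\newcommand{\vk}{\boldsymbol{k}}
\newcommand{\vm}{\boldsymbol{m}}
\newcommand{\vn}{\boldsymbol{n}}
\newcommand{\vs}{\boldsymbol{s}}
\newcommand{\vu}{\boldsymbol{u}}
\newcommand{\vv}{\boldsymbol{v}}
\newcommand{\vw}{\boldsymbol{w}}
\newcommand{\vz}{\boldsymbol{z}}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{define}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\begin{frontmatter}

\title{A Decision Procedure for Hypergeometric Identities\\ in Arbitrarily Many Variables}
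\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1998, Zeilberger asked for an extension of Wilf--Zeilberger theory in which
the number of summation variables is itself a symbol. We give such an extension
for terminating multiple series of Milne and Kajihara type, both ordinary and
basic, and for products of Macdonald operators. More generally, we treat
symmetric sums whose pair interactions are described by a Dynkin quiver or an
oriented cycle. We show that the validity of an identity in all dimensions
reduces to finitely many identities of explicitly bounded dimension, and is
therefore decidable. For arbitrary pair interactions we prove that no decision
procedure exists.
\end{abstract}

\begin{keyword}
Wilf--Zeilberger theory \sep multiple hypergeometric series \sep decidability
\sep Macdonald operator \sep wheel condition
\end{keyword}

\end{frontmatter}

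\section{Introduction}\label{SEC:intro}

By the work of Wilf and Zeilberger~\cite{Z90,WZ92}, terminating identities
between proper hypergeometric multiple sums can be proved by a computer. Their
conjecture that the proper terms are exactly the holonomic ones was settled, in
corrected forms, by Payne~\cite{Payne}, by Abramov and
Petkov\v{s}ek~\cite{AP02}, and in the mixed case by Chen and
Koutschan~\cite{CK19}. In this theory the number of summation signs is a fixed
integer. Many important identities, however, are asserted in every
dimension~$n$. A simple example from the theory of series on root
systems~\cite{Gustafson,Milne} is the $A_n$ Chu--Vandermonde sum
\begin{multline}\label{EQ:chu}
 \sum_{k_1=0}^{N_1}\cdots\sum_{k_n=0}^{N_n}\;
 \prod_{u<v}\frac{\alpha_u-\alpha_v+k_u-k_v}{\alpha_u-\alpha_v}
 \prod_{u,v=1}^n\frac{(\alpha_u-\alpha_v-N_v)_{k_u}}{(\alpha_u-\alpha_v+1)_{k_u}}
 \prod_{u=1}^n\frac{(\alpha_u+a)_{k_u}}{(\alpha_u+b)_{k_u}}\\
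 =\frac{(b-a)_{N_1+\dots+N_n}}{\prod_{u=1}^n(\alpha_u+b)_{N_u}}.
\end{multline}
Creative telescoping proves~\eqref{EQ:chu} for any given~$n$, but leaves the
step to general~$n$ to a human. Zeilberger~\cite{Z98} called the automation of
this step ``Chapter~II'' of the theory. As targets he named the integrals of
Selberg and Mehta, Macdonald's constant terms, and the series of Milne and
Gustafson. His program may be summarized as follows.

\begin{problem}[Zeilberger, 1998]\label{PROB:z}
Define hypergeometric terms in $n$ variables, where $n$ is a symbol, and find
an algorithm that proves identities between their sums for all~$n$ at once.
\end{problem}

In this paper we solve Problem~\ref{PROB:z} for a class of terminating sums
that contains the series~\eqref{EQ:chu}, with any number of further parameters
and any proper weight in $k_1+\dots+k_n$. The class also contains nested series,
$q$-analogues, and transformations such as Kajihara's~\cite{Kajihara}, which
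involve several independent symbolic dimensions. The main result is
Theorem~\ref{THM:main}. It extends to series of type~$C_n$
(Corollary~\ref{COR:C}) and to identities between Macdonald operators in any
number of variables (Corollary~\ref{COR:mac}).

The algorithm rests on Theorem~\ref{THM:bound}: once certain poles are excluded,
\emph{an identity holds in all dimensions if it holds in one explicit
dimension.} For instance, \eqref{EQ:chu} follows from its case $n=1$, and
Kajihara's transformation follows from its case of two double sums. Some
restriction on the summands is unavoidable, since
Theorem~\ref{THM:undec} shows that identities with arbitrary pair interactions
are undecidable. We do not treat the integrals and constant terms on
Zeilberger's list.

Several of our tools are known. Series like~\eqref{EQ:chu} arise from sums over
subsets by multiple principal specialization, as in the work of Kajihara and
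Noumi~\cite{KN}; see also Rosengren~\cite{Rosengren}. These subset sums are
products in the shuffle algebras of Feigin and Odesskii~\cite{FO}, where the
wheel conditions originate; see~\cite{Negut} for quivers. Counting the zeros of
an extremal specialization is the idea of the Gordon
filtration~\cite{FS,FHHSY,FT}. The relation between shuffle algebras and
difference operators is developed in~\cite{FHHSY,Tsymbaliuk,MW}. What is new
here, to our knowledge, is that a number of strings \emph{independent of the
number of variables} detects every nonzero sum, and that this gives a decision
procedure.

\section{Symmetric hypergeometric sums}\label{SEC:sums}

Let $\bF$ be a field of rational functions over a number field, in finitely many
indeterminates that include $q$ and~$t$. We adjoin further indeterminates when
needed. Two cases are treated simultaneously:
\[
\begin{array}{llll}
 \text{ordinary case:}& \sigma x=x+1, & \tau x=x+t, & \lambda_l=l,\\
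 \text{basic case:}& \sigma x=qx, & \tau x=tx, & \lambda_l=q^l .
\end{array}
\]
A \emph{linear form} has integer coefficients and may have a constant term. The
bracket $[\,\cdot\,]$ is $1$ if the enclosed statement is true and $0$
otherwise.

For nonzero $f\in\bF[x]$, define $\gamma_f\colon\bZ\to\bF\setminus\{0\}$ by
$\gamma_f(0)=1$ and
\[
 \frac{\gamma_f(l+1)}{\gamma_f(l)}=
 \begin{cases} f(\lambda_l), & \text{if } f(\lambda_l)\ne0,\\
 1,&\text{otherwise.}\end{cases}
\]
This is a variant of the nonvanishing rising factorial of~\cite{AP02}.

\begin{define}[Proper sum]\label{DEF:proper}
A \emph{proper term} on $\bZ^M$ is a constant times finitely many factors
$\gamma_f(\ell)^{\pm1}$ and $[\ell\ge0]$, where the $\ell$ are linear forms. A
proper term $T(\vn,\vk)$ \emph{terminates in~$\vk$} if its inequalities define a
bounded set of~$\vk$ for each~$\vn$. A \emph{proper sum} is a finite sum of
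functions $\vn\mapsto\sum_{\vk}T(\vn,\vk)$ with such terms~$T$.
\end{define}

Proper sums are closed under addition and multiplication. They include
$z^{\ell}$ for nonzero $z\in\bF$, and $f(\lambda_\ell)$. In the basic case they
include $q^{\ell\ell'}$, because $\gamma_x(l)=q^{l(l-1)/2}$.

Let $Q$ be a quiver with vertices $1,\dots,r$ and at most one arrow from $i$
to~$j$ for each $(i,j)$. To each vertex we attach a finite set $X_i$ of
variables, called an \emph{alphabet}, and we let $X$ be their disjoint union.
For distinct variables $x\in X_i$ and $y\in X_j$ we write $x\equiv y$ if $i=j$,
and $x\to y$ if $Q$ has an arrow from $i$ to~$j$.

A \emph{coloring} is a map $c\colon X\to\{1,\dots,p\}$. Its \emph{content}
$\vm(c)\in\bN^{rp}$ counts the variables of each color in each alphabet. Put
\[
 h(x,y)=\frac{x-\sigma y}{x-y},\qquad
 K(c)=\prod_{\substack{x\equiv y\\ c(x)<c(y)}}h(x,y)
      \prod_{\substack{x\to y\\ c(x)<c(y)}}h(y,\tau x).
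\]
The degree of a rational function is that of its numerator minus that of its
denominator.

\begin{define}[Symmetric sum]\label{DEF:sym}
A \emph{symmetric sum} on $X$, with $p$ colors and of degree $d\ge0$, is an
$\bF$-linear combination of rational functions
\[
 \sum_{c\,:\,\vm(c)=\vm}K(c)\prod_{i=1}^r\prod_{x\in X_i}A_{i,c(x)}(x),
\]
where $\vm\in\bN^{rp}$ and the $A_{i,a}\in\bF(x)$ have degree at most~$d$. It is
\emph{regular} if it has no pole along a hyperplane $x=\mathrm{const}$.
\end{define}

\begin{define}[Proper symmetric sum]\label{DEF:psym}
A \emph{proper symmetric sum} is a family $F(\vs;X)$, indexed by $\vs\in\bZ^g$
and by alphabets of all sizes, that is given as a finite sum of expressions
\begin{equation}\label{EQ:psym}
 \sum_{c}\sum_{\vk}T(\vs,\vm(c),\vk)\,K(c)
 \prod_{i=1}^r\prod_{x\in X_i}A_{i,c(x)}(x;\vs,\vm(c),\vk).
\end{equation}
Here $T$ is a proper term that terminates in~$\vk$, and each $A_{i,a}$ is a
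product of factors $(x-\sigma^{\ell}b)^{\pm1}$ with $b\in\bF$ and linear forms
$\ell(\vs,\vm,\vk)$. The constants $b$ in the denominator of any one $A_{i,a}$
must lie in distinct orbits of~$\sigma$, and be nonzero in the basic case.
\end{define}

The last condition is no restriction on denominators that depend only on $\vs$
and the sizes~$|X_i|$, since these can be cleared from an identity.

\begin{example}\label{EX:main}
Consider the ordinary case with $p=2$. For one vertex without arrows, both sides
of
\begin{equation}\label{EQ:chu2}
 \sum_{I\subseteq X}(-1)^{|I|}\prod_{x\in I,\,y\notin I}h(x,y)
 \prod_{x\in I}(x+a)\prod_{y\notin I}(y+b)=(b-a)_{|X|}
\end{equation}
are proper symmetric sums of degree~$1$. For the quiver $1\to2$, both sides of
\begin{multline}\label{EQ:kaj}
 \sum_{I\subseteq X_1}(-z)^{|I|}\prod_{x\in I,\,x'\in X_1\setminus I}h(x,x')
 \prod_{x\in I,\,y\in X_2}h(y,\tau x)\\
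 =(1-z)^{|X_1|-|X_2|}\sum_{J\subseteq X_2}(-z)^{|J|}
 \prod_{y'\in X_2\setminus J,\,y\in J}h(y',y)\prod_{x\in X_1,\,y\in J}h(y,\tau x)
\end{multline}
are proper symmetric sums of degree~$0$. This is the subset form of Kajihara's
transformation~\cite{Kajihara,KN}.
\end{example}

A \emph{string} of length $N\ge0$ is a sequence
$\alpha,\sigma\alpha,\dots,\sigma^{N-1}\alpha$. Strings are \emph{generic} if
their starting points are independent new indeterminates.

\begin{define}[Dimension]\label{DEF:dim}
A symmetric sum \emph{vanishes in dimension $\vn=(n_1,\dots,n_r)$} if it becomes
zero whenever each $X_i$ is specialized to a union of at most $n_i$ generic
strings.
\end{define}

\section{Structure of symmetric sums}\label{SEC:structure}

We first explain Definition~\ref{DEF:dim}: on a fixed number of strings, a
proper symmetric sum becomes a multiple series with a fixed number of summation
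signs.

\begin{prop}\label{PROP:strings}
Let $F$ be a proper symmetric sum and fix~$\vn$. If each $X_i$ is specialized to
$n_i$ generic strings, then $F$ becomes a computable proper sum in $\vs$ and the
lengths of the strings.
\end{prop}
\begin{proof}
Since $h(\sigma y,y)=0$, a coloring contributes only if it increases weakly
along each string. On a string of length $N$ such a coloring is given by cut
points $0\le k_1\le\dots\le k_{p-1}\le N$. We take all cut points as new
summation variables. The content is linear in them and in the lengths, and each
color occupies an interval in each string.

For two intervals $[a,a')$ and $[e,e')$, telescoping gives
\begin{equation}\label{EQ:tel}
 \prod_{l=a}^{a'-1}\prod_{l'=e}^{e'-1}h(\sigma^l\alpha,\sigma^{l'}\beta)
 =\prod_{l=a}^{a'-1}\frac{\sigma^l\alpha-\sigma^{e'}\beta}{\sigma^l\alpha-\sigma^{e}\beta}.
\end{equation}
Hence $K(c)$ and the product of the $A_{i,c(x)}(x)$ consist of a fixed number of
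factors $\prod_{l=a}^{a'-1}(\sigma^l\alpha-\sigma^e\beta)^{\pm1}$ with linear
forms $a,a',e$. None of the differences vanishes, because either $\alpha$ and
$\beta$ lie in distinct orbits of~$\sigma$, or $\alpha=\beta$ and $l<e$. In the
ordinary case,
\[
 \prod_{l=a}^{a'-1}(\sigma^l\alpha-\sigma^e\beta)
 =\frac{\gamma_f(a'-e)}{\gamma_f(a-e)}\quad\text{with } f=x+\alpha-\beta .
\]
In the basic case one takes $f=\alpha x-\beta$ and multiplies by $q^{e(a'-a)}$.
\end{proof}

For example, on $n$ strings the factor $K(c)$ in~\eqref{EQ:chu2} becomes
\[
 \prod_{u,v=1}^n\frac{(\alpha_u-\alpha_v-N_v)_{k_u}}{(\alpha_u-\alpha_v-k_v)_{k_u}},
\]
and a standard rearrangement of the denominator turns~\eqref{EQ:chu2}
into~\eqref{EQ:chu}. Conversely, strings of length one recover the original sum.
So $F=0$ holds if and only if the associated identity between multiple series
holds in every dimension.

For a symmetric sum $F$, we call $P=F\prod_{x\to y}(y-\tau x)$ its
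\emph{numerator}. Thus
\begin{equation}\label{EQ:P}
 P=\sum_c\Phi_c\prod_{\substack{x\equiv y\\ c(x)<c(y)}}\frac{x-\sigma y}{x-y}
 \prod_{x\to y}\bigl(y-\sigma^{[c(x)<c(y)]}\tau x\bigr),
\end{equation}
where $\Phi_c$ has degree at most $d$ in each variable and has poles only along
hyperplanes $x=\mathrm{const}$. On generic strings, $P$ vanishes exactly when
$F$ does.

Given an arrow from $i$ to~$j$, a \emph{wheel} is a specialization of three
distinct variables of one of the forms
\[
 (\alpha,\tau\alpha,\sigma\tau\alpha)\ \text{ in } X_i\times X_j\times X_j,\qquad
 (\alpha,\sigma\alpha,\sigma\tau\alpha)\ \text{ in } X_i\times X_i\times X_j .
\]
The next fact is well known for shuffle algebras~\cite{FO,Negut}.

\begin{prop}\label{PROP:wheel}
The numerator of a regular symmetric sum is a polynomial. It is symmetric in each
alphabet and vanishes on every wheel.
\end{prop}
\begin{proof}
The symmetry is clear from Definition~\ref{DEF:sym}. The only possible poles are
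simple ones along $x=y$ with $x\equiv y$, and a symmetric function has no such
poles.

Let $(x,y,z)$ be specialized to a wheel, where we may take $\alpha$ to be an
indeterminate. No denominator in~\eqref{EQ:P} vanishes. For the first kind of
wheel, a nonzero term requires $c(x)<c(y)\le c(z)\le c(x)$. For the second kind
it requires $c(x)\le c(y)<c(z)\le c(x)$. Both are impossible.
\end{proof}

\section{Bounds on the dimension}\label{SEC:bound}

We write $j\sim i$ if the vertices $i$ and $j$ are joined by an arrow.

\begin{lemma}\label{LEM:count}
Suppose that $Q$ has no loops and no cycles of length two. Let $P\neq0$ be a
polynomial that vanishes on all wheels and is symmetric in each alphabet up to
constant factors. Assume that for some $d\ge0$,
\[
 \deg_xP\le d+\sum_{j\sim i}|X_j|\quad\text{for all $i$ and all } x\in X_i .
\]
Then $P$ is nonzero on a union of generic strings whose numbers $n_i$ satisfy
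\begin{equation}\label{EQ:cartan}
 2n_i-\sum_{j\sim i}n_j\le d+2\quad\text{for all } i .
\end{equation}
\end{lemma}
\begin{proof}
Consider all ways to specialize the alphabets to nonempty generic strings such
that $P$ stays nonzero. Strings of length one are such a way. Choose one for
which the sum of the squares of the lengths is maximal.

Fix~$i$, where we may assume that $n_i\ge1$. Take a shortest string in~$X_i$ and
replace its last element by a free variable~$z$. Then $P$ becomes a nonzero
polynomial in~$z$, and we exhibit two families of zeros.

First, any two consecutive elements of a string in $X_j$, with $j\sim i$, form a
wheel together with one value of~$z$. This gives $\sum_{j\sim i}(|X_j|-n_j)$
zeros.

Second, let $\alpha,\dots,\sigma^{N-1}\alpha$ be one of the other strings
in~$X_i$. Putting $z=\sigma^{-1}\alpha$ or $z=\sigma^N\alpha$ moves an element
from a shortest string to this one, which increases the sum of squares. By
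maximality, $P$ vanishes on generic strings of the new lengths, and hence on all
strings of these lengths. This gives $2(n_i-1)$ zeros.

All these zeros are distinct, since the starting points are independent.
Comparing their number with the degree bound gives~\eqref{EQ:cartan}.
\end{proof}

For an oriented cycle, the inequalities~\eqref{EQ:cartan} do not bound
the~$n_i$. There we also use the fact that the number of colors is bounded, through
the following lemma.

Let $c$ be a coloring of the grid $\{(s,l):0\le s<m,\ 0\le l<w\}$. Provided that
the points involved belong to the grid, we say that $c$ has at $(s,l)$
\[
\begin{array}{ll}
 \text{a \emph{row defect}} & \text{if } c(s,l)>c(s,l+1),\\
 \text{a \emph{column defect}} & \text{if } c(s,l)\ge c(s+1,l),\\
 \text{a \emph{diagonal defect}} & \text{if } c(s,l)<c(s+1,l+1).
\end{array}
\]
A \emph{tableau} is a coloring without row and column defects. It has all
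$(m-1)(w-1)$ possible diagonal defects.

\begin{lemma}\label{LEM:grid}
If $c$ has no column defects or has no row defects, and $c$ is not a tableau,
then $c$ has more than $(m-1)(w-1)$ defects.
\end{lemma}
\begin{proof}
Let $E$ be the set of $(s,l)$ with $s<m-1$ and $l<w-1$ that carry no diagonal
defect. If $E$ is empty, the claim is clear. Otherwise let $(s,l)\in E$. If there
are no column defects, then
\[
 c(s,l+1)<c(s+1,l+1)\le c(s,l)<c(s+1,l).
\]
So there is a row defect at each point of $E\cup(E+(1,0))$, and this set is
larger than~$E$. If there are no row defects, then
\[
 c(s+1,l)\le c(s+1,l+1)\le c(s,l)\le c(s,l+1),
\]
and there is a column defect at each point of $E\cup(E+(0,1))$.
\end{proof}

\begin{prop}\label{PROP:cycle}
Let $Q$ be an oriented cycle with $r\ge1$ vertices. Let $P\ne0$ be the numerator
of a regular symmetric sum with $p$ colors and of degree~$d$, and put
$\delta=p(d+p)$. Then $P$ is nonzero on a union of generic strings with at most
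$\binom{p+1}{2}(\delta+2)/2$ strings in each alphabet.
\end{prop}
\begin{proof}
A \emph{chain} of type $(m,i)$ is a specialization of $m$ variables to
$\alpha,\tau\alpha,\dots,\tau^{m-1}\alpha$, where the variables are taken from
consecutive alphabets along the cycle, starting with~$X_i$. On a chain with
generic~$\alpha$, a term of~\eqref{EQ:P} vanishes unless the colors increase
strictly. So $P$ vanishes on chains of length greater than~$p$.

The proof has three steps. We specialize $P$ to chains, arrange the chains into
boundedly many rectangles, and then pass from the columns of these rectangles to
their rows.

\emph{Step 1.} Order the types by decreasing~$m$, and for equal $m$ by~$i$.
Specialize the variables successively to chains $1,2,\dots$ with independent
starting points $\alpha_1,\alpha_2,\dots$. Each time, choose the first type for
which $P$ stays nonzero. In the end all variables are used, and chains of equal
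type are consecutive. For a variable $z$ outside the first $a$ chains, put
\[
 R_a(z)=\prod_{x\to z}\bigl(z-\sigma^{[x\text{ is not last}]}\tau x\bigr)
 \prod_{z\to y}\bigl(y-\sigma^{[y\text{ is not first}]}\tau z\bigr),
\]
where $x$ and $y$ run over chain~$a$. The roots of $R_a$ are distinct. Each of
them either forms a wheel with two consecutive elements of chain~$a$, or extends
that chain by one element. By Proposition~\ref{PROP:wheel} and the choice of
chain~$a$, the specialization of $P$ to the first $a$ chains is therefore
divisible by $\prod_zR_a(z)$. These linear factors are coprime to those found at
earlier stages, which involve some $\alpha_b$ with $b<a$. Hence the full
specialization of $P$ equals
\begin{equation}\label{EQ:GR}
 G\prod_{a<b}R_{ab},\qquad R_{ab}=\prod_{z\text{ in chain }b}R_a(z),
\end{equation}
with a nonzero polynomial $G$ in the $\alpha_a$.

The product $R_{ab}$ has one linear factor for each pair $x\to y$ that joins
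chains $a$ and~$b$. So does each term of~\eqref{EQ:P}. If chain $a$ has length
$m\le p$, the other factors of such a term have degree at most $dm+m(m-1)$
in~$\alpha_a$. Thus $\deg_{\alpha_a}G\le\delta$.

Now let chains $a$ and $b$ have the same type $(m,i)$. Then
\[
 R_{ab}=\prod_{(s,u)}
 \bigl(\tau^u\alpha_b-\sigma^{[s<m-1]}\tau^{s+1}\alpha_a\bigr)
 \bigl(\tau^u\alpha_a-\sigma^{[u>0]}\tau^{s+1}\alpha_b\bigr),
\]
where $0\le s,u<m$ and $r$ divides $u-s-1$. The substitution
$(s,u)\mapsto(m-1-u,m-1-s)$ preserves $u-s$ and exchanges the two brackets. So
$R_{ab}$ is symmetric in $\alpha_a,\alpha_b$ up to a constant factor. For
$b=a+1$, exchanging $\alpha_a$ and $\alpha_b$ permutes the other products
in~\eqref{EQ:GR}. It follows that $G$ is symmetric, up to constant factors, in
the starting points of the chains of each type.

\emph{Step 2.} Apply Lemma~\ref{LEM:count} to~$G$, using a quiver with one vertex
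for each type and no arrows. It shows that $G$ stays nonzero when the starting
points of each type are specialized to at most $(\delta+2)/2$ suitable generic
strings.

A string $\beta,\dots,\sigma^{w-1}\beta$ of starting points of type $(m,i)$
arranges $mw$ variables of $X$ in a grid, with the value $\sigma^l\tau^s\beta$ at
position $(s,l)$. The columns are chains and the rows are strings. For
fixed~$m$, each row index $s$ belongs to a given alphabet for exactly one~$i$.
So each alphabet contains at most $(1+\dots+p)(\delta+2)/2$ rows.

Call this specialization~$X^0$. No denominator in~\eqref{EQ:P} vanishes at~$X^0$.
The linear factors that vanish in the term of $c$ correspond exactly to the
defects of $c$ on the grids. Let $U_c$ be the value at $X^0$ of this term with
those factors omitted. Put
\[
 U=\sum_{c\text{ a tableau on every grid}}U_c,\qquad
 \nu=\sum_{\text{grids}}(m-1)(w-1).
\]

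\emph{Step 3.} We deform $X^0$ in two ways, using a new indeterminate~$\eta$.

First give position $(s,l)$ the value $\sigma^l\tau^s(\beta+l\eta)$. Then the
factors of column defects vanish identically, and those of the other defects are
nonzero multiples of~$\eta$. All tableaux have the same defects. So
Lemma~\ref{LEM:grid} gives
\[
 P=\kappa\,U\eta^\nu+O(\eta^{\nu+1})\quad\text{with }\kappa\neq0 .
\]
The columns are still chains, so $P$ is also given by~\eqref{EQ:GR}. At $\eta=0$
the factor $G$ is nonzero, and $R_{ab}$ vanishes only if $a$ and $b$ are adjacent
columns of one grid. In that case the formula for $R_{ab}$ in Step~1 shows that
it vanishes to order exactly $m-1$. Thus $P$ has order exactly~$\nu$, which
proves that $U\ne0$.

Next give position $(s,l)$ the value $\sigma^l\tau^s(\beta+s\eta)$. Now the
factors of row defects vanish identically, and those of the other defects are
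nonzero multiples of~$\eta$. Lemma~\ref{LEM:grid} gives
$P=\kappa'U\eta^\nu+O(\eta^{\nu+1})$ with $\kappa'\ne0$. So $P$ is nonzero at this
specialization, in which every row is a string. It is then also nonzero on
generic strings of the same lengths.
\end{proof}

A \emph{Dynkin quiver} is an orientation of one of the diagrams $A_r$, $D_r$,
$E_6$, $E_7$, $E_8$. We call $Q$ \emph{admissible} if it is a Dynkin quiver or an
oriented cycle, including the loop. Put
\[
 \vn(Q,p,d)=\begin{cases}
 (d+2)\,C^{-1}\mathbf 1, & \text{if $Q$ is Dynkin with Cartan matrix $C$,}\\[0.3em]
 \frac14\,p(p+1)(p^2+pd+2)\,\mathbf 1, & \text{if $Q$ is a cycle,}
 \end{cases}
\]
where $\mathbf 1=(1,\dots,1)$ and the entries are rounded down.

\begin{theorem}[Dimension bound]\label{THM:bound}
Let $Q$ be admissible, and let $F$ be a regular symmetric sum with $p$ colors and
of degree~$d$, on alphabets of any sizes. If $F$ vanishes in dimension
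$\vn(Q,p,d)$, then $F=0$.
\end{theorem}
\begin{proof}
For cycles this is Proposition~\ref{PROP:cycle}. Let $Q$ be Dynkin and $F\ne0$.
By~\eqref{EQ:P} and Proposition~\ref{PROP:wheel}, Lemma~\ref{LEM:count} applies
to the numerator of~$F$. So $F$ is nonzero on generic strings whose numbers
satisfy $C\vn\le(d+2)\mathbf 1$. The inverse of a Cartan matrix of finite type
has nonnegative entries, so $\vn\le\vn(Q,p,d)$.
\end{proof}

\begin{remark}
For one alphabet without arrows the bound is $\lfloor d/2\rfloor+1$. It is
attained by $\prod_{x\ne y}(x-\sigma y)$, which in $n$ variables has degree
$2(n-1)$ and vanishes in dimension $n-1$. For~\eqref{EQ:chu2} the bound is~$1$,
so~\eqref{EQ:chu} is a consequence of the classical Chu--Vandermonde identity.
For~\eqref{EQ:kaj} the bound is $(2,2)$.
\end{remark}

\section{Sums of fixed dimension}\label{SEC:fixed}

The following result is in substance due to Wilf and
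Zeilberger~\cite{Z90,WZ92}. Since we need it for polyhedral ranges and several
free parameters, we include a proof. It uses their counting argument and an idea
of Wegschaider~\cite{Wegschaider}.

\begin{prop}\label{PROP:zero}
It is decidable whether a proper sum vanishes on all of~$\bZ^g$.
\end{prop}
\begin{proof}
We use induction on~$g$. For $g=0$ the sum is finite and can be evaluated. Let
$g\ge1$. Write the sum as $S(\vn)=\sum_{\vk}H(\vn,\vk)$, where $H$ is a finite
sum of terminating proper terms in $\vv=(\vn,\vk)\in\bZ^M$. Treating the orthants
separately, we may assume that $H=0$ unless $\vn\in\bN^g$.

First we compute an integer $B\geq 1$ and constants $a_{j,\vu}$, not all zero, with
\begin{equation}\label{EQ:celine}
 \sum_{j=0}^B\;\sum_{\vu\in\{0,\dots,B\}^M}a_{j,\vu}\,\lambda_{n_1}^j\,H(\vv-\vu)=0
 \quad\text{for all }\vv\in\bZ^M.
\end{equation}
Choose $\kappa\geq 1$, independent of~$B$, with two properties. These shifts change
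each linear form in $H$ by at most~$\kappa B$, and $f(\lambda_l)\ne0$ for
$|l|>\kappa$ and all $f$ occurring in~$H$. Divide $\bZ^M$ into cells by
prescribing, for each form~$\ell$, that $\ell>3\kappa B$, or that
$\ell<-3\kappa B$, or its exact value in between.

On a cell, all shifts $T(\vv-\vu)$ of a term $T$ are equal to one common function
times Laurent polynomials of degree $O(B)$ in
$\lambda_{v_1},\dots,\lambda_{v_M}$. In the ordinary case these are polynomials.
There are $O(B^e)$ nonempty cells for which the forms with prescribed values have
rank~$e$, and each lies in a coset of a lattice of rank $M-e$. For each~$T$, we
require that the Laurent polynomial arising from~\eqref{EQ:celine} vanishes on
this coset. This gives $O(B^{M-e})$ linear equations per cell. In total there
are $O(B^M)$ equations in $(B+1)^{M+1}$ unknowns, so trying $B=1,2,\dots$ yields
a nonzero solution.

Now form the power series
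\[
 \hat H(n_1)=\sum_{n_2,\dots,n_g,\vk}H(\vn,\vk)\,z_2^{n_2}\cdots z_g^{n_g}
 \prod_i(1+w_i)^{k_i}\in\bF[[\vz,\vw]].
\]
Equation~\eqref{EQ:celine} becomes
$\sum_ub_u(\lambda_{n_1},\vz,\vw)\hat H(n_1-u)=0$ with polynomials $b_u$ that are
not all zero. Extract the coefficient of a monomial in $\vw$ that has least total
degree among those occurring in the~$b_u$. This gives a nontrivial recurrence
\[
 \sum_{u\ge u_0}\tilde b_u(\lambda_{n_1},\vz)\,\hat S(n_1-u)=0,\qquad \tilde b_{u_0}\ne0,
\]
for $\hat S=\hat H|_{\vw=0}$, which is the generating function of
$S(n_1,\cdot)$. We can compute $n_0\ge0$ such that
$\tilde b_{u_0}(\lambda_{n_1},\vz)\ne0$ for $n_1>n_0$. Since $\bF[[\vz]]$ is a
domain, $S=0$ holds if and only if $S(n_1,\cdot)=0$ for $0\le n_1\le n_0$. These
are finitely many proper sums with $g-1$ parameters.
\end{proof}

\section{Proof of decidability}\label{SEC:main}

It remains to deal with the poles of the factors~$A_{i,a}$. Their positions may
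depend on the content, as they do in very-well-poised $A_n$ series, so they have
no common denominator of bounded degree.

\begin{theorem}\label{THM:main}
There is an algorithm that, given an admissible quiver and an ordinary or basic
proper symmetric sum $F$, decides whether $F(\vs;X)=0$ for all $\vs$ and for
alphabets of all sizes. Equivalently, it decides whether the associated identity
between multiple series holds in all dimensions.
\end{theorem}
\begin{proof}
For an expression~\eqref{EQ:psym}, count the factors in the denominators of all
its~$A_{i,a}$. Let $\mu$ be the largest such count among the expressions in~$F$.
We use induction on~$\mu$.

Suppose that $\mu>0$. A pole of $F$ along a hyperplane $z=\mathrm{const}$ is
simple. It lies at $z=\sigma^jb$, where $j\in\bZ$ and $b$ belongs to a computable
finite set of orbit representatives. Fix $b$ and a vertex~$i$, add a variable $z$
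to~$X_i$, and put
\[
 F_{i,b}(\vs,j;X)=\operatorname*{Res}_{z=\sigma^jb}\;F(\vs;X\cup\{z\})
 \prod_{y\equiv z}(y-z)\prod_{z\to y}(y-\tau z)\prod_{y\to z}(y-\tau^{-1}z).
\]
We claim that $F_{i,b}$ is a proper symmetric sum with a smaller value of~$\mu$.

Split each expression according to the color $a$ of~$z$. There is no
contribution unless $A_{i,a}$ has a denominator factor of the form
$x-\sigma^\ell b$. This factor is then unique, and it contributes $[\ell=j]$. The
value at $\sigma^jb$ of the other factors of $A_{i,a}$ is a finite sum of proper
terms, which we absorb into~$T$. Each factor of $K(c)$ that involves $z$ and
another variable $y$ is a quotient of two monic linear polynomials in~$y$, up to
a factor~$q$. We absorb the quotient into the function $A$ that belongs to~$y$.
The total power of $q$ is linear in the content and is absorbed into~$T$.

The three products in the definition of $F_{i,b}$ cancel all the new
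denominators. Moreover, the variables $y\in X_i$ of color $a$ have no factor of
$K(c)$ in common with~$z$. For them, $y-z$ cancels the old denominator
$y-\sigma^\ell b$, because $\ell=j$. This proves the claim.

By induction we can test whether all $F_{i,b}$ vanish. If one does not, then
$F\ne0$. Otherwise every $F(\vs;X)$ is regular, as it is when $\mu=0$. These
sums have common bounds $p$ and~$d$, which can be read off from the input. By
Theorem~\ref{THM:bound}, they are all zero if and only if they all vanish in
dimension $\vn(Q,p,d)$. Since strings may have length zero,
Proposition~\ref{PROP:strings} expresses this as the vanishing of a single proper
sum. Proposition~\ref{PROP:zero} decides it.
\end{proof}

We give two consequences. The first concerns one alphabet without arrows. Fix a
nonzero $b\in\bF$, and put $\rho x=b-x$ in the ordinary case and $\rho x=b/x$ in
the basic case. Then $h(x,\rho y)$ is symmetric in $x$ and~$y$. For
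$I\subseteq X$, let $X^I$ arise from $X$ by applying $\rho$ to the elements
of~$I$. A \emph{reflection sum} is a family
\[
 \sum_{I\subseteq X}\;\prod_{x\in X^I}\frac{A(x)}{x-\rho x}
 \prod_{\{x,y\}\subseteq X^I}h(x,\rho y),
\]
where the last product runs over two-element subsets, and $A$ is a product of
factors $x-\sigma^{\ell}b'$ with linear forms $\ell(\vs,|X|)$. On strings such
sums give very-well-poised series of type~$C_n$; compare~\cite{KMN}.

\begin{cor}\label{COR:C}
Consider one alphabet without arrows. Let $F$ be a proper symmetric sum. Let $R$
be a polynomial in reflection sums and in proper symmetric sums whose $A_{i,a}$
are polynomials. Then it is decidable whether $F=R$ for all $\vs$ and all~$X$.
\end{cor}
\begin{proof}
A reflection sum is invariant under permutations and under each substitution
$x\mapsto\rho x$. Its possible poles along $x=y$, $x=\rho y$ and $x=\rho x$ are
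simple, and each lies on the fixed locus of a reflection that preserves the sum.
Hence they cancel. In the basic case we multiply the identity by a power of
$\prod_xx$. Then $R$ is a symmetric polynomial with a computable bound on the
degree in each variable.

On generic strings, only those $I$ contribute that meet each string in a final
segment. Products of $h$ over two different intervals have the
form~\eqref{EQ:tel}, because $\rho\sigma=\sigma^{-1}\rho$. Within one interval we
have
\[
 \prod_{a\le l'<l<a'}h(\sigma^l\alpha,\sigma^{-l'}\rho\alpha)
 =\prod_{l=a}^{a'-1}\frac{\sigma^l\alpha-\sigma^{1-a}\rho\alpha}
 {\sigma^l\alpha-\sigma^{1-l}\rho\alpha}.
\]
This is a proper term, and so is the product of $A(x)/(x-\rho x)$ over an
interval. Thus Proposition~\ref{PROP:strings} holds for~$R$.

Now test the residues of $F$ as in the proof of Theorem~\ref{THM:main}. If they
vanish, then $F-R$ is a symmetric polynomial of bounded degree in each variable,
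and Lemma~\ref{LEM:count} and Proposition~\ref{PROP:zero} apply.
\end{proof}

For the second consequence, let $\tau_i$ be the operator that replaces $x_i$ by
$\tau x_i$, and put
\[
 D_n(m,A)=\sum_{\substack{I\subseteq\{1,\dots,n\}\\|I|=m}}\;
 \prod_{i\in I}A(x_i)\prod_{i\in I,\,j\notin I}h(x_i,x_j)\prod_{i\in I}\tau_i .
\]
In the basic case with $A=1$ these are Macdonald's
operators~\cite[Chap.~VI]{Macdonald}, up to normalization and the names of the
two parameters.

\begin{cor}\label{COR:mac}
Let $L_n(\vs)$ be a finite sum of operators
\[
 \sum_{\vm,\vk}T(\vs,\vm,\vk)\,D_n(m_1,A_1)\cdots D_n(m_p,A_p),
\]
where $T$ and the $A_a$ are as in Definition~\ref{DEF:psym} and do not depend
on~$n$. Then it is decidable whether $L_n(\vs)=0$ for all $n$ and all~$\vs$.
\end{cor}
\begin{proof}
Let $F$ be the proper symmetric sum with the same data for the loop quiver, and
let $P$ be its numerator. Fix $\ve\in\bN^n$, and specialize $P$ to the chains
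$x_i,\dots,\tau^{e_i-1}x_i$. The colorings that increase strictly along the
chains correspond to the terms of $L_n$ with shift $\prod_i\tau_i^{e_i}$: the set
$I$ chosen in the $a$th operator consists of the chains that contain color~$a$.
The factors $T$ and $A_a$ agree under this correspondence.

Let $x$ lie in chain~$i$, let $j\ne i$, and let $s$ be the number of elements $y$
of chain $j$ with $c(y)<c(x)$. The operator contributes $h(x,\tau^sx_j)$ if the
color $c(x)$ is absent from chain~$j$, and $1$ otherwise. The product $K(c)$
contributes
\[
 \prod_{c(y)>c(x)}h(x,y)\prod_{c(y)<c(x)}h(x,\tau y),
\]
where $y$ runs over chain~$j$. The second contribution divided by the first is
$\prod_{u=1}^{e_j-1}h(x,\tau^ux_j)$ if $e_j\ge1$, and $h(x,x_j)^{-1}$ if $e_j=0$.
This does not depend on~$c$. The remaining factors of the term of $P$ are nonzero
and independent of $c$ as well.

Hence the specialization of $P$ is a nonzero multiple of the coefficient of
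$\prod_i\tau_i^{e_i}$ in~$L_n$. For $\ve=(1,\dots,1)$ the specialization is $P$
itself. So all $L_n$ vanish if and only if $F=0$, and Theorem~\ref{THM:main}
applies.
\end{proof}

\section{Arbitrary pair interactions}\label{SEC:undec}

We finally show that $K(c)$ cannot be replaced by an arbitrary product of powers
of differences. For $\va,\vb\in\bN^2$, take alphabets with $|X_i|=a_i+b_i$ and
put
\[
 G(\va,\vb)=\sum_{\substack{X_i=I_i\sqcup J_i\\|I_i|=a_i\ (i=1,2)}}
 \frac{\prod_{x\in I_1,\,y\in J_2}(y-x)^3}
 {\prod_{x\in I_1,\,y\in J_1}(y-x)\prod_{x\in I_2,\,y\in J_2}(y-x)} .
\]
A product of such sums on disjoint alphabets is again a sum over colorings with
pair interactions.

We need some facts about complex representations of the quiver with three arrows
from $1$ to~$2$. Its Euler form is
$\langle\va,\vb\rangle=a_1b_1+a_2b_2-3a_1b_2$. Write $\ve\hookrightarrow\vb$ if a
general representation of dimension $\vb$ has a subrepresentation of
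dimension~$\ve$.
\begin{enumerate}
\item[(i)] If $\langle\va,\vb\rangle=0$, then $G(\va,\vb)$ is the number of
subrepresentations of dimension $\va$ in a general representation of dimension
$\va+\vb$. Indeed, this number is a top Chern number on a product of two
Grassmannians~\cite{CB}, and $G$ is its expression by Bott's residue formula.
\item[(ii)] If $\langle\va,\vb-\ve\rangle\ge0$ for all $\ve\hookrightarrow\vb$,
then $\va\hookrightarrow\va+\vb$ \cite[Thms.~3.3 and~5.4]{Schofield}.
\item[(iii)] If $\vb\ne0$ lies in the cone spanned by $(2,3)$ and $(3,2)$, then it
is a Schur root~\cite{Kac}. Hence $\langle\ve,\vb\rangle\ge\langle\vb,\ve\rangle$
for all $\ve\hookrightarrow\vb$ \cite[Thm.~6.1]{Schofield}.
\end{enumerate}

\begin{theorem}\label{THM:undec}
No algorithm decides, for given vectors $\va_j(\vs),\vb_j(\vs)$ of linear forms
that are nonnegative on a given rational polyhedron, whether
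$\prod_jG(\va_j(\vs),\vb_j(\vs))=0$ at all lattice points $\vs$ of the
polyhedron.
\end{theorem}
\begin{proof}
By symmetry $G(\va,\vb)$ is a polynomial, and it is homogeneous of degree
$-\langle\va,\vb\rangle$. So it is zero if $\langle\va,\vb\rangle>0$. For a
nonzero lattice point $\vb$ in the cone of~(iii), put
$\vb^*=(b_2,3b_2-b_1)\in\bN^2$. A direct calculation gives
\[
 \langle\vb^*,\ve\rangle=\det(\ve,\vb)
 =\tfrac13\bigl(\langle\vb,\ve\rangle-\langle\ve,\vb\rangle\bigr).
\]
For two such points $\vb$ and $\vu$, we claim that $G(\vu^*,\vb)\,G(\vb^*,\vu)$
is nonzero if and only if they are parallel.

If they are not parallel, then one of $\det(\vb,\vu)$ and $\det(\vu,\vb)$ is
positive, and the corresponding factor is zero. If they are parallel, then
$\langle\vu^*,\vb\rangle=0$. Moreover, (iii) gives
$\langle\vu^*,\ve\rangle\le0$ for all $\ve\hookrightarrow\vb$. By (ii) and~(i) we
get $G(\vu^*,\vb)>0$, and the same argument applies to the other factor.

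For positive integers $s,s',s''$, the vectors $\vb=(2,3)+s(3,2)$ and
$\vu=s'(2,3)+s''(3,2)$ are parallel exactly when $ss'=s''$. Consider a system of
linear equations and equations $ss'=s''$ in positive integers. Let the linear
conditions define the polyhedron, and take one such pair of factors for each
multiplication. The product vanishes identically if and only if the system has
no solution. This is undecidable by Matiyasevich's theorem~\cite{Matiyasevich}.
\end{proof}

\section{Conclusion}

We have shown that identities in a symbolic number of summation variables are
decidable for the interactions attached to Dynkin quivers and oriented cycles,
and undecidable for arbitrary pair interactions. We have not implemented the
algorithm or analyzed its complexity, and the bound for cycles is unlikely to be
optimal.

We do not know whether Theorem~\ref{THM:main} holds for every quiver. The sums in
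Theorem~\ref{THM:undec} vanish because their degree is negative, whereas the
factors $K(c)$ have degree zero, so that proof does not apply to them. Series of
type~$D_n$ and nonterminating identities also lie outside our class. For the
integrals of Selberg and Mehta and for Macdonald's constant terms,
Problem~\ref{PROB:z} is not resolved here. Corollary~\ref{COR:mac} decides
identities between the difference operators attached to these integrals, but not
between the integrals themselves.

\end{document}
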